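\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\Ncr{N_{\rm cr}}

\begin{document}

\title{Sign-changing solutions and geometric scaling for the Eliashberg gap equation of the $\gamma$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero temperature Eliashberg gap equation
\begin{equation*}
\Delta(\omega)=\frac1{2N}\int_{\R}\frac{\Delta(\omega')-N\Delta(\omega)\,\omega'/\omega}{\sqrt{\omega'^2+\Delta(\omega')^2}}\,\frac{d\omega'}{|\omega-\omega'|^{\gamma}},
\end{equation*}
where $0<\gamma<1$ and $N\geq1$, the physical value being $N=1$. Abanov and Chubukov conjectured that, below a critical value $\Ncr>1$, it has an infinite sequence of solutions, the $n$-th of which changes sign exactly $n$ times on the positive half-line. We prove their conjecture in this range of parameters. We also show that every nonzero solution has a finite number $n$ of positive zeros and satisfies $|\Delta(0)|\asymp e^{-\pi n/\beta}$, with an explicit $\beta$. For $N\geq\Ncr$ there is no nonzero solution.

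In the variable $\log\omega$ the problem is a non-local ODE with one pair of oscillatory indicial roots. The two main ingredients are a Hamiltonian inequality, which confines the nonlinearity to a single scale, and an oscillation theorem that is valid for all eigenfunctions. The latter holds because the self-energy is a positive supersolution in the odd sector.
\end{abstract}

\section{Introduction and statement of the results}

Near a quantum critical point, the electrons of a metal interact through a massless boson. In many situations the momenta can be integrated out, leaving an interaction $|\omega-\omega'|^{-\gamma}$ between Matsubara frequencies. This is the $\gamma$-model. For instance, $\gamma=1/3$ describes a two-dimensional nematic critical point and $\gamma=1/2$ an antiferromagnetic one; see \cite{AC1} and the review \cite{AC2}. At zero temperature, in units of the coupling constant, the superconducting gap solves
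\begin{equation}\label{gap}
\Delta(\omega)=\frac1{2N}\int_{\R}\frac{\Delta(\omega')-N\Delta(\omega)\,\omega'/\omega}{\sqrt{\omega'^2+\Delta(\omega')^2}}\,\frac{d\omega'}{|\omega-\omega'|^{\gamma}}.
\end{equation}
The original model has $N=1$, and larger values of $N$ weaken the pairing. Throughout the paper we assume that
\begin{equation*}
0<\gamma<1,\qquad N\geq 1.
\end{equation*}
A \emph{solution} is a real, even, bounded, measurable function satisfying \eqref{gap} at every $\omega\neq0$. The integral is understood as the limit of those over $[-L,L]$.

The linearization at $\Delta=0$ is scale invariant at low frequencies, and its symbol is
\begin{equation}\label{symbol}
\Theta(\xi)=\frac{1-\gamma}{2}\,\frac{|\Gamma(\frac\gamma2+i\xi)|^2}{\Gamma(\gamma)}\Big(1+\frac{\cosh\pi\xi}{\cos(\pi\gamma/2)}\Big).
\end{equation}
On $[0,\infty)$ this function decreases strictly from $\Ncr:=\Theta(0)>1$ to zero. For $N<\Ncr$ we define $\beta>0$ by
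\begin{equation*}
\Theta(\beta)=N.
\end{equation*}
Abanov and Chubukov \cite{AC1} solved the linearized equation, whose solution oscillates like $\omega^{\gamma/2}\cos(\beta\log\omega+\text{const})$ as $\omega\to0$. They then replaced \eqref{gap} by a second order differential equation, which approximates it for small $\gamma$, and found one solution for each number of sign changes. They conjectured that the integral equation itself has such an infinite family of ``topologically distinct'' solutions (see Sections I.C and VI of \cite{AC1}). Our main result confirms this.

\begin{theorem}[Existence]\label{thm1}
Let $1\leq N<\Ncr$. For every integer $n\geq0$, equation \eqref{gap} has a solution $\Delta_n$ with exactly $n$ zeros in $(0,\infty)$, and $\Delta_n$ changes sign at each of them. For $n=0$ it is unique up to sign.
\end{theorem}

This tower is the basis of the subsequent physical theory; see \cite{WAWC} for positive temperature, \cite{WZAC} for $1<\gamma<2$ and \cite{YC} for a recent application. The evidence for it has been the differential approximation, as in \cite{AC2}, together with formal expansions and numerics. The rigorous works we know of concern positive temperature. Kiessling, Altshuler and Yuzbashyan \cite{KAY} and Elezaby and Abanov \cite{EA} bound the critical temperature through the linearized equation. Rens \cite{Rens} obtains existence and uniqueness of the superconducting equilibrium state from a hidden convexity. None of them constructs sign-changing solutions of the nonlinear equation.

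The next two theorems apply to all solutions, however they are obtained.

\begin{theorem}[Threshold and nodal structure]\label{thm2}
\begin{itemize}
\item[i.] If $N\geq\Ncr$, the only solution of \eqref{gap} is $\Delta=0$.
\item[ii.] If $1\leq N<\Ncr$, every nonzero solution extends smoothly to $\R$ and satisfies $\Delta(0)\neq0$. It has finitely many zeros and changes sign at each of them.
\end{itemize}
\end{theorem}

\begin{theorem}[Geometric scaling]\label{thm3}
Let $1\leq N<\Ncr$. There is $C=C(\gamma,N)$ such that every nonzero solution with $n$ zeros in $(0,\infty)$ satisfies
\begin{equation*}
C^{-1}e^{-\pi n/\beta}\leq|\Delta(0)|\leq Ce^{-\pi n/\beta}.
\end{equation*}
\end{theorem}

Thus the gaps accumulate at zero at a geometric rate, like the energies in the Efimov effect \cite{Sob}.

\begin{remark}
We do not prove uniqueness for $n\geq1$. We also leave open the case $\gamma\geq1$, and the case $N<1$, which is allowed in \cite{AC1} as a computational device.
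\end{remark}

Let us describe the proofs. A solution is a zero mode of a fractional Schr\"odinger operator whose potential depends on the solution. To count its zeros one needs a substitute for Sturm's theorem, since the kernel $|\omega-\omega'|^{-\gamma}$ is not totally positive. Frank and Lenzmann \cite{FL} handled second eigenfunctions by looking at nodal domains of the Caffarelli--Silvestre extension \cite{CS}. Here we can treat every eigenfunction, thanks to a special feature of \eqref{gap}: the equation for the self-energy makes the operator positive on odd functions. We write the even operator as the odd one minus a Hankel operator. Inverting the odd part gives an operator that does not increase the number of sign changes. That planarity leads to such a property is an idea found, for hitting matrices, in Fomin \cite{Fo}. The passage from it to eigenfunctions is modeled on Kellogg's theory of oscillation kernels \cite{GK}.

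The second ingredient is a Hamiltonian inequality, in the spirit of \cite{CSi,FLS}. It shows that, above one frequency scale, the potential is an integrable perturbation of that of the normal state in the variable $\log\omega$. In this variable the kernel is a positive sum of exponentials, a structure that underlies the non-local ODE theory of \cite{ACDFGW}. We use it to compare with two ordinary Schr\"odinger operators, which gives Theorem \ref{thm3}. Finally, Theorem \ref{thm1} follows from Schauder's theorem, applied to a map built from the $n$-th eigenfunction.

Section \ref{sec:kernel} collects facts about the kernels. In Section \ref{sec:system} we turn \eqref{gap} into a system and prove the a priori estimates. Section \ref{sec:osc} contains the oscillation theorem. The three theorems are proved in Sections \ref{sec:thm2}--\ref{sec:thm1}, and the symbol is computed in the Appendix.

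\section{The kernels in logarithmic variables}\label{sec:kernel}

For $x,y>0$ set
\begin{equation*}
K^\pm(x,y)=\tfrac12\big(|x-y|^{-\gamma}\pm(x+y)^{-\gamma}\big),\qquad H(x,y)=(x+y)^{-\gamma}.
\end{equation*}
These kernels are positive, and $K^+=K^-+H$. We use the same letters for the integral operators on $(0,\infty)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Note that
\begin{equation*}
R_*(x):=K^-1(x)=\frac{x^{1-\gamma}}{1-\gamma}.
\end{equation*}
Unless stated otherwise, $C$ and the constants in $\asymp$ depend only on $\gamma$ and $N$.

If $\phi(x)=x^{\gamma/2-1}u(t)$ with $t=\log x$, then
\begin{equation}\label{log}
\langle\phi,K^+\phi\rangle=\langle u,k*u\rangle,\qquad \int_0^\infty x^{1-\gamma}\phi^2\,dx=\int_\R u^2\,dt,
\end{equation}
where
\begin{equation*}
k(t)=\tfrac12\big(2\sinh\tfrac{|t|}2\big)^{-\gamma}+\tfrac12\big(2\cosh\tfrac t2\big)^{-\gamma}.
\end{equation*}
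The function $k$ is integrable and decays like $e^{-\sigma|t|}$, with $\sigma:=\gamma/2$. The following is proved in the Appendix.

\begin{lemma}\label{lem:symbol}
We have $(1-\gamma)\int_\R k(t)e^{i\xi t}dt=\Theta(\xi)$. This function is strictly decreasing in $|\xi|$, tends to zero, and $\Theta(0)>1$. If $N<\Ncr$, there are $a>0$ and $a_0\in[0,1)$ such that
\begin{equation}\label{sandwich}
1-a(\xi^2-\beta^2)\leq\frac{\Theta(\xi)}N\leq a_0+\frac{a_1}{\xi^2+\sigma^2},\qquad a_1:=(1-a_0)(\beta^2+\sigma^2).
\end{equation}
\end{lemma}

Let $\E=L^2((0,\infty),(1+x)\,dx)$. The forms $\langle\phi,K^\pm\phi\rangle$ are compact on $\E$. Indeed, in the variable $t$ each is a convolution with an $L^1$ function, while $x^{1-\gamma}/(1+x)$ vanishes at both ends. Let $X\subset\E$ be the space of continuous functions on $(0,\infty)$ that are bounded by a multiple of $(1+x)^{-1-\gamma}$.

We will use three elementary estimates. First,
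\begin{equation}\label{holder}
|K^-f(x)-K^-f(x')|\leq C\|f\|_\infty|x-x'|^{1-\gamma},
\end{equation}
and the same holds for $K^+f$ and $Hf$ when they converge. Next, for $M,\mu>0$,
\begin{equation}\label{elem}
K^-\big[\min(1,Mx)\big]\leq C_0M^\gamma x,\qquad K^+\big[\min(1,\mu/x)\big]\leq C_0\mu^{1-\gamma}.
\end{equation}
By scaling it suffices to check \eqref{elem} for $M=\mu=1$, where it is immediate.

\begin{lemma}\label{lem:decay}
Suppose that $\phi\in\E$ or that $(1+x)\phi$ is bounded. If $(1+x)|\phi|$ is bounded by a multiple of $K^+|\phi|+(1+x)^{-\gamma}$, then $(1+x)^{1+\gamma}\phi$ is bounded.
\end{lemma}

\begin{proof}
Here the constants depend on $\phi$. Let $\phi\in\E$. By Cauchy--Schwarz, the part of $K^+|\phi|$ coming from $|x-y|>1$ is bounded. Hence $|\phi|\leq C+Ck_1*|\phi|$, where $k_1(z)=|z|^{-\gamma}1_{\{|z|<1\}}$. A high convolution power of $k_1$ is in $L^2$, so iteration shows that $\phi$ is bounded. Then $K^+|\phi|$ is bounded, and so is $(1+x)\phi$.

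In both cases we now have $K^+|\phi|\leq C(1+x)^{-\gamma/2}$, so that $\phi\in L^1$. This improves the bound to $K^+|\phi|\leq C(1+x)^{-\gamma}$, and the claim follows.
\end{proof}

\section{The equation as a system}\label{sec:system}

For $0\leq\delta\leq1$, a \emph{$\delta$-solution} is a pair $(c,s)$ on $(0,\infty)$, with $0<c\leq1$ continuous and $s\in X$, such that
\begin{equation}\label{system}
\begin{gathered}
\Sigma=x+K^-c,\qquad \Phi=\frac1NK^+s,\qquad R=\sqrt{\Sigma^2+\Phi^2+\delta^2},\\
c=\Sigma/R,\qquad s=\Phi/R.
\end{gathered}
\end{equation}
For $\delta=0$ these are the Eliashberg equations for the self-energy and the pairing vertex. The case $\delta>0$ is a regularization needed in Section \ref{sec:thm1}.

Solutions of \eqref{gap} correspond exactly to $0$-solutions. Indeed, given $\Delta$, set $(c,s)=(x,\Delta)/\sqrt{x^2+\Delta^2}$ and define $\Sigma,\Phi$ by \eqref{system}. Then \eqref{gap} reads $\Delta\Sigma=x\Phi$, which is the last line of \eqref{system}. Continuity follows from \eqref{holder}, and $s\in X$ from Lemma \ref{lem:decay}. Conversely, a $0$-solution gives the solution
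\begin{equation*}
\Delta=x\Phi/\Sigma,
\end{equation*}
which is bounded because $\Sigma\geq x$.

We extend $c,\Sigma$ as odd functions and $s,\Phi,R$ as even ones. Then $K^-$ and $K^+$ both become convolution with $k_0(z)=\frac12|z|^{-\gamma}$. This operator gains $1-\gamma$ derivatives in local H\"older spaces (see \cite[Section 2]{Si}). By iteration, a $\delta$-solution is smooth wherever $R>0$, in particular away from the origin.

\subsection{A Hamiltonian inequality}

\begin{proposition}\label{prop:ham}
Every $\delta$-solution satisfies
\begin{equation}\label{ham}
\int_0^\infty(1-c)\,x^{-\gamma}\,dx\leq2R(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $b(x,y)=c(x)c(y)+s(x)s(y)/N$. This function is symmetric and $|b|\leq1$. For $x>0$,
\begin{equation*}
R'=c\Sigma'+s\Phi'=c+P.V.\int_\R k_0'(x-y)\,b(x,y)\,dy.
\end{equation*}
We integrate over $(\epsilon,L)$. Since $k_0'$ is odd, the contribution of $y\in(\epsilon,L)$ cancels. The remaining integrals converge absolutely because $\gamma<1$. Letting $\epsilon\to0$, we obtain
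\begin{equation*}
\begin{split}
R(0)=R(L)-\int_0^Lc\,dx&+\frac\gamma2\int_0^L\!\!\int_0^\infty\frac{s(x)s(y)/N-c(x)c(y)}{(x+y)^{1+\gamma}}\,dy\,dx\\
&-\frac\gamma2\int_0^L\!\!\int_L^\infty\frac{b(x,y)}{(y-x)^{1+\gamma}}\,dy\,dx.
\end{split}
\end{equation*}
The last term is at least $-\frac12R_*(L)$. In the previous one we use $-c(x)c(y)\geq-1+(1-c(x))$, where the constant $-1$ contributes another $-\frac12R_*(L)$. Moreover,
\begin{equation*}
R(L)\geq\Sigma(L)=L+R_*(L)-K^-(1-c)(L).
\end{equation*}
Therefore
\begin{equation*}
R(0)\geq\frac12\int_0^L(1-c)\,x^{-\gamma}dx+\frac\gamma{2N}\int_0^L\!\!\int_0^\infty\frac{s(x)s(y)}{(x+y)^{1+\gamma}}\,dy\,dx-K^-(1-c)(L).
\end{equation*}
Now let $L\to\infty$. The last term tends to zero, since $1-c\leq(\Phi^2+\delta^2)/x^2$. The double integral has a nonnegative limit, since $(x+y)^{-1-\gamma}$ is a positive mixture of the kernels $e^{-\tau x}e^{-\tau y}$.
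\end{proof}

In particular, $R(0)>0$ unless $\delta=0$ and $s\equiv0$. In all other cases we define the \emph{scale} $\ell>0$ of the solution by
\begin{equation*}
R(0)=\ell^{1-\gamma}.
\end{equation*}

\subsection{A priori bounds}

\begin{proposition}\label{prop:bounds}
Consider a $\delta$-solution with $R(0)>0$. With constants independent of $\delta$ and of the solution:
\begin{itemize}
\item[a.] $\|\Phi\|_\infty\leq C$ and $\ell\leq C$.
\item[b.] For each $\eta>0$ there is $A_\eta$ such that $R\geq(1-\eta)R_*$ on $[A_\eta\ell,\infty)$.
\item[c.] $R(x)\asymp\ell^{1-\gamma}+x^{1-\gamma}+x$.
\item[d.] If $\ell<1$, then $\int_\ell^1|R/R_*-1|\,\frac{dx}x\leq C$.
\item[e.] $\Sigma'(0)\asymp\ell^{-\gamma}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{a.} If $\mu=\|\Phi\|_\infty$, then $|s|\leq\min(1,\mu/x)$, so $\mu\leq C_0\mu^{1-\gamma}$ by \eqref{elem}.

\emph{b.} If $|x-y|>\epsilon x$, then $y\leq(1+1/\epsilon)|x-y|$. Splitting the integral accordingly and using \eqref{ham}, we get
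\begin{equation*}
K^-(1-c)(x)\leq C(\epsilon x)^{1-\gamma}+2(1+1/\epsilon)^\gamma\ell^{1-\gamma}.
\end{equation*}
Since $R\geq\Sigma\geq R_*-K^-(1-c)$, it suffices to take $\epsilon$ small and then $A_\eta$ large.

\emph{c.} The upper bound follows from \eqref{holder}. For the lower bound, we always have $R\geq x$. Part \emph{b} covers $x\geq A\ell$, where $A=A_{1/2}$, and \eqref{holder} gives $R\geq\frac12\ell^{1-\gamma}$ for $x\leq\ell/C$. For the remaining range, choose $B\geq A$ so large that, by \eqref{ham}, the mean of $c$ over $[B\ell,2B\ell]$ is at least $1/2$. Since $K^-(x,y)\geq\gamma x(x+y)^{-1-\gamma}$ for $y>x$, we obtain
\begin{equation}\label{sigmalow}
\Sigma(x)\geq C^{-1}\ell^{-\gamma}x\qquad\text{for }0<x\leq A\ell.
\end{equation}

\emph{d.} As $R-\Sigma=R(1-c)$, we have
\begin{equation*}
|R-R_*|\leq x+R(1-c)+K^-(1-c).
\end{equation*}
We divide by $xR_*$ and integrate over $(\ell,1)$. The first term contributes at most $C$. In the second one $R\leq CR_*$ by \emph{c}, and $\int_\ell^\infty(1-c)\frac{dx}x\leq2$ by \eqref{ham}. For the third one we use \eqref{ham} and
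\begin{equation*}
\int_\ell^\infty x^{\gamma-2}|x-y|^{-\gamma}dx\leq C\ell^{\gamma-1}y^{-\gamma},\qquad y>0.
\end{equation*}

\emph{e.} The lower bound is \eqref{sigmalow}. Since $R(0)>0$, the function $c$ is smooth and odd, so $M=\sup c(x)/x$ is finite. By \eqref{elem}, $\Sigma\leq(1+C_0M^\gamma)x$. Dividing by $R\geq\ell^{1-\gamma}/C$ gives $M\ell\leq C\ell^\gamma+C(M\ell)^\gamma$. Thus $M\ell\leq C$ and $\Sigma\leq C\ell^{-\gamma}x$.
\end{proof}

\section{Oscillation theory}\label{sec:osc}

In this section constants may depend on the functions involved. We call a continuous function $R$ on $(0,\infty)$ \emph{admissible} if $R\asymp1+x$ and there is a continuous function $0<c\leq1$ with
\begin{equation}\label{adm}
Rc=x+K^-c.
\end{equation}
By Proposition \ref{prop:bounds}, the function $R$ of any $\delta$-solution with $R(0)>0$ is admissible.

The Schur test with weight $c$ gives
\begin{equation}\label{schur}
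|\langle\phi,K^-\phi\rangle|\leq\int_0^\infty\frac{K^-c}{c}\,\phi^2\,dx\leq\int_0^\infty(R-x)\,\phi^2\,dx.
\end{equation}
Since $N\geq1$, the compact operator $(NR)^{-1}K^-$ has norm less than one in $L^2(R\,dx)$. Hence $NR-K^-$ defines an equivalent scalar product on $\E$, and its inverse, given by a Neumann series, preserves positivity. We set
\begin{equation*}
T=(NR-K^-)^{-1}H.
\end{equation*}
For this scalar product $T$ is compact and self-adjoint. It is also positive definite, because $H$ is a positive mixture of the kernels $e^{-\tau x}e^{-\tau y}$ and the Laplace transform is injective. Let $\lambda_0(R)\geq\lambda_1(R)\geq\dots>0$ be its eigenvalues. The number
\begin{equation*}
\mathcal N(R)=\#\{j:\lambda_j(R)>1\}
\end{equation*}
is the maximal dimension of a subspace of $\E$ on which the form
\begin{equation*}
Q_R(\phi)=N\int_0^\infty R\phi^2\,dx-\langle\phi,K^+\phi\rangle
\end{equation*}
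is negative definite. By Lemma \ref{lem:decay} and \eqref{holder}, $T$ maps $X$ into itself and its eigenfunctions belong to $X$.

\begin{proposition}\label{prop:osc}
If $R$ is admissible, each eigenvalue $\lambda_n(R)$ is simple. Its eigenfunction has exactly $n$ zeros in $(0,\infty)$ and changes sign at each of them.
\end{proposition}

We write $S(f)$ for the number of sign changes of a continuous function on $(0,\infty)$. It is lower semicontinuous under convergence in $L^2_{loc}$. To each $f\in X$ we associate
\begin{equation*}
g_f(v)=\int_0^\infty\Big(\frac{1+v}{z^2+v}\Big)^{\gamma/2}f(z)\,dz,\qquad 0\leq v\leq\infty.
\end{equation*}
This function is continuous on $[0,\infty]$ and smooth in the interior.

\begin{lemma}\label{lem:axis}
If $f\not\equiv0$ and $S(f)=m<\infty$, then $g_f$ has at most $m$ zeros in $[0,\infty]$, the interior ones being counted with multiplicity.
\end{lemma}

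\begin{proof}
Otherwise $f$ is orthogonal to $m+1$ linearly independent functions of $\zeta=z^2$. They have the form $(\zeta+v_i)^{-\gamma/2-j}$, $0\leq j<m_i$, together with the constant $1$ if $\infty$ is one of the zeros.

Suppose first that the constant is absent. A nontrivial linear combination is then the Laplace transform of $\tau^{\gamma/2-1}\sum P_i(\tau)e^{-v_i\tau}$, with $\deg P_i<m_i$. This exponential polynomial has at most $m$ real zeros. By Descartes' rule, a Laplace transform has no more zeros, counted with multiplicity, than its density has sign changes (for both facts see \cite[Part V, Problems 75 and 80]{PS}). So the combination has at most $m$ zeros in $(0,\infty)$. If the constant is present, we differentiate once and use Rolle's theorem to reach the same conclusion.

Choose a nontrivial combination that vanishes at $m$ points where $f$ switches sign. These zeros are simple and there are no others. Its product with $f$ thus has one sign, contradicting the orthogonality.
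\end{proof}

\begin{lemma}\label{lem:planar}
For every $f\in X$ we have $S(Tf)\leq S(g_f)$.
\end{lemma}

\begin{proof}
We work in the quadrant $\{x,y\geq0\}$. For $\psi$ bounded and continuous, let
\begin{equation*}
\mathcal P\psi(x,y)=\frac12\int_0^\infty\Big[\big((x-z)^2+y^2\big)^{-\gamma/2}-\big((x+z)^2+y^2\big)^{-\gamma/2}\Big]\psi(z)\,dz.
\end{equation*}
This function is continuous, vanishes for $x=0$, and equals $K^-\psi$ for $y=0$. It solves $\operatorname{div}(y^\gamma\nabla\,\cdot)=0$ in the open quadrant. Since $y^{1+\gamma}(z^2+y^2)^{-1-\gamma/2}$ is a multiple of an approximate identity, there is $d>0$ such that
\begin{equation}\label{flux}
-\lim_{y\to0}y^\gamma\partial_y\mathcal P\psi(x,y)=d\,\psi(x),\qquad x>0.
\end{equation}
Put $\phi=Tf$ and
\begin{equation*}
W(x,y)=\mathcal P\phi(x,y)+\int_0^\infty\big((x+z)^2+y^2\big)^{-\gamma/2}f(z)\,dz.
\end{equation*}
The added term solves the same equation and has zero flux. Moreover, $W$ tends to zero at infinity, and
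\begin{equation*}
W(x,0)=NR(x)\phi(x),\qquad W(0,y)=(1+y^2)^{-\gamma/2}g_f(y^2).
\end{equation*}

Next we build a barrier. Let $\psi=Ac+2/(NR)$. By \eqref{adm},
\begin{equation*}
NR\psi-K^-\psi\geq Ax+2-Cx^{1-\gamma}>1
\end{equation*}
if $A$ is large. Hence $Z=1+\mathcal P\psi$ satisfies $Z\geq1$ and $Z(x,0)<NR\psi$.

We claim that every component $O$ of $\{W\neq0\}$ in the closed quadrant meets the axis $x=0$. Suppose not, and assume that $W>0$ on $O$. Then $W/Z$ attains its maximum $m>0$ over $O$ at a point with $x>0$. If this point is interior, the strong maximum principle and analyticity give $W\equiv mZ$, which is false at infinity. If it is $(x_0,0)$, then $NR\phi=mZ<mNR\psi$ at $x_0$. By \eqref{flux}, $\partial_y(mZ-W)(x_0,y)<0$ for small $y>0$. Hence $W>mZ$ just above $(x_0,0)$, a contradiction.

Now let $x_0<\dots<x_j$ be points at which $\phi$ has alternating signs. By the claim, each $(x_i,0)$ is joined to a point $(0,y_i)$, $y_i>0$, by a simple arc through the open quadrant on which $W\neq0$. Consecutive arcs carry opposite signs and so are disjoint. The Jordan curve theorem gives $y_0<\dots<y_j$. Therefore $S(g_f)\geq j$.
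\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:osc}.} The two lemmas show that $S(Tf)\leq S(f)$ for $f\in X$. In Steps 1--3, $\phi$ is an eigenfunction with eigenvalue $\lambda$ and with $S(\phi)=m<\infty$.

\medskip
\noindent{\bf Step 1.} We have $m=S(T\phi)\leq S(g_\phi)$. By Lemma \ref{lem:axis}, $g_\phi$ has exactly $m$ zeros, all simple and interior. In particular $g_\phi(0)\neq0$ and $g_\phi(\infty)\neq0$. This configuration persists under small perturbations. Hence, for $v$ in any fixed finite-dimensional subspace of $X$,
\begin{equation}\label{stable}
S\big(T(\phi+v)\big)\leq m\qquad\text{if $v$ is small enough.}
\end{equation}

\noindent{\bf Step 2.} The eigenvalue $\lambda$ is simple. Indeed, among the nonzero elements of its eigenspace, the condition $S\leq m$ is closed, and by \eqref{stable} it is also open. If the dimension were at least two, the condition would hold for all of them by connectedness. By Step 1, the linear functional $f\mapsto g_f(0)$ would then have trivial kernel on this eigenspace, which is impossible.

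\medskip
\noindent{\bf Step 3.} If $\lambda=\lambda_k$, then $k\leq m$. Let $v$ be in the span of the first $k$ eigenfunctions. Then $v_j=\lambda^jT^{-j}v\to0$, so \eqref{stable} applies to $v_j$ for large $j$. Since $T^j(\phi+v_j)=\lambda^j(\phi+v)$, we obtain $S(\phi+v)\leq m$. By scaling and semicontinuity, $S\leq m$ on the span of the first $k+1$ eigenfunctions. But a space of dimension $k+1$ contains a function with alternating signs at $k+1$ points.

\medskip
\noindent{\bf Step 4.} Given $n$, choose a polynomial $P\neq0$ of degree at most $n$ such that $f=Pe^{-x}$ is orthogonal to the first $n$ elements of an eigenbasis. After normalization, $T^jf$ converges in $\E$ to an eigenfunction $\phi$ with $S(\phi)\leq n$. By Step 2 its eigenvalue $\lambda_k$ is simple, and $k\geq n$ by orthogonality. Step 3 gives $n\leq k\leq S(\phi)\leq n$. So $\lambda_n$ is simple and $S(\phi)=n$.

\medskip
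\noindent{\bf Step 5.} Since $T(X)$ is dense in $\E$, for any interval there is $v\in X$ such that $Tv$ changes sign more than $n$ times in it. By \eqref{stable}, $\phi$ cannot vanish identically on that interval. Finally, suppose that $\phi$ had a zero besides its $n$ sign changes. As $T(e^{-x})>0$, one of the functions $T(\phi\pm\epsilon e^{-x})$ would change sign at least $n+2$ times for small $\epsilon$. This contradicts \eqref{stable}.
\qed

\begin{lemma}\label{lem:cont}
Let $R_j$ and $R$ be admissible, with $R_j\to R$ pointwise and $R_j\asymp1+x$ uniformly in $j$. Then $\lambda_n(R_j)\to\lambda_n(R)$.
\end{lemma}

\begin{proof}
The operators $B^\pm=(NR)^{-1/2}K^\pm(NR)^{-1/2}$ are compact on $L^2$. The multiplication operators $(R/R_j)^{1/2}$ tend strongly to the identity, so $B_j^\pm\to B^\pm$ in norm. The $\lambda_n$ are the eigenvalues of $(1-B^-)^{-1/2}(B^+-B^-)(1-B^-)^{-1/2}$, and $\|B^-\|<1$.
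\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Let $\Delta$ be a nonzero solution and $(c,s)$ the corresponding $0$-solution.

\medskip
\noindent{\bf Proof of \emph{i}.} For $p,q\in(0,1]$,
\begin{equation*}
\frac qp(1-p^2)+\frac pq(1-q^2)-(1-p^2)-(1-q^2)=(p-q)^2\Big(1+\frac1{pq}\Big)\geq0.
\end{equation*}
We use $R=(x+K^-c)/c$ and $s^2=1-c^2$, and symmetrize the double integral:
\begin{equation*}
\int Rs^2\,dx>\iint K^-(x,y)\frac{c(y)}{c(x)}s(x)^2\,dy\,dx\geq\int R_*s^2\,dx.
\end{equation*}
On the other hand, \eqref{system}, \eqref{log} and Lemma \ref{lem:symbol} give
\begin{equation*}
N\int Rs^2\,dx=\langle s,K^+s\rangle\leq\Ncr\int R_*s^2\,dx.
\end{equation*}
Hence $N<\Ncr$.

\medskip
\noindent{\bf Proof of \emph{ii}.} Proposition \ref{prop:ham} gives $|\Phi(0)|=R(0)>0$, so $\Sigma$ and $\Phi$ are smooth on $\R$. By Proposition \ref{prop:bounds}.\emph{e}, $\Delta=x\Phi/\Sigma$ is smooth too, and
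\begin{equation}\label{delta0}
|\Delta(0)|=\frac{R(0)}{\Sigma'(0)}\asymp\ell.
\end{equation}
The equation $NRs=K^+s$ says that $Ts=s$. Thus $\lambda_n(R)=1$ for some $n$. Since $\Delta$ and $s$ have the same sign, Proposition \ref{prop:osc} shows that $\Delta$ has exactly $n$ positive zeros, all of them sign changes. Moreover,
\begin{equation}\label{index}
\mathcal N(R)=n.
\end{equation}
\qed

\begin{remark}
For complex $s$ and $c=(1-|s|^2)^{1/2}$, the system is the Euler--Lagrange equation of the free energy
\begin{equation*}
F(s)=\int x(1-c)\,dx+\frac12\iint K^-(x,y)\big(1-c(x)c(y)\big)\,dy\,dx-\frac1{2N}\langle\bar s,K^+s\rangle.
\end{equation*}
At a real solution, $F(s+i\epsilon\phi)=F(s)+\frac{\epsilon^2}{2N}Q_R(\phi)+O(\epsilon^4)$ for real $\phi\in C_c(0,\infty)$. So \eqref{index} says that $\Delta_n$ has exactly $n$ unstable imaginary directions.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

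In view of \eqref{delta0} and \eqref{index}, the theorem is the case $\delta=0$ of the following count.

\begin{proposition}\label{prop:count}
Let $N<\Ncr$. Every $\delta$-solution with $R(0)>0$ satisfies
\begin{equation*}
\Big|\mathcal N(R)-\frac\beta\pi\log\frac1\ell\Big|\leq C,
\end{equation*}
where $C$ is independent of $\delta$ and of the solution.
\end{proposition}

\begin{proof}
We first recall a fact about ODEs. On a bounded interval $J$, the number of negative Dirichlet or Neumann eigenvalues of $-\partial_t^2-\beta^2+p(t)$ is
\begin{equation}\label{prufer}
\frac\beta\pi|J|+O\big(1+\|p\|_{L^1(J)}\big).
\end{equation}
Indeed, the Pr\"ufer angle at energy zero satisfies $\vartheta'=\beta-\beta^{-1}p\sin^2\vartheta$.

Set $\tau=\log\ell\leq C$, $\rho(t)=R(e^t)/R_*(e^t)$ and $\kappa=(1-\gamma)k/N$. By \eqref{log}, $\mathcal N(R)$ is the number of negative directions of
\begin{equation*}
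q(u)=\int_\R\rho u^2\,dt-\langle u,\kappa*u\rangle.
\end{equation*}
The symbol of $\kappa$ is $\Theta/N$. Proposition \ref{prop:bounds} gives
\begin{equation}\label{rho}
\rho(t)\asymp e^{(1-\gamma)(\tau-t)}+1+e^{\gamma t},\qquad\int_{\min(\tau,0)}^0|\rho-1|\,dt\leq C.
\end{equation}

\emph{1. Lower bound.} We may assume that $\tau<0$. For $u\in H_0^1(\tau,0)$, the first inequality in \eqref{sandwich} yields
\begin{equation*}
q(u)\leq a\int(u'^2-\beta^2u^2)\,dt+\int(\rho-1)u^2\,dt.
\end{equation*}
By \eqref{prufer} and \eqref{rho}, $\mathcal N(R)\geq\beta|\tau|/\pi-C$.

\emph{2. Upper bound.} Let $\eta=(1-a_0)/4$. By \eqref{rho} and Proposition \ref{prop:bounds}.\emph{b}, there are constants $A$ and $\epsilon\in(0,\eta]$, depending only on $\gamma$ and $N$, such that
\begin{equation*}
\rho\geq2\epsilon\ \text{ on }\R,\qquad\rho\geq1-\eta\ \text{ outside }I:=[\tau-A,\tau+A].
\end{equation*}
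Write $u_1=u1_I$ and $u_2=u-u_1$, and let $\chi(t)=e^{-\sigma|t-\tau|}$. The map $u_1\mapsto\chi^{-1/2}(\kappa*u_1)$ is compact from $L^2(I)$ to $L^2(\R)$. Up to translation it does not depend on the solution. So its norm is at most $\epsilon$ on a subspace of codimension at most $C$. For $u_1$ in this subspace,
\begin{equation*}
\langle u_1,\kappa*u_1\rangle+2\langle u_2,\kappa*u_1\rangle\leq2\epsilon\int u_1^2\,dt+\epsilon\int\chi u_2^2\,dt.
\end{equation*}
The second inequality in \eqref{sandwich} now gives
\begin{equation*}
q(u)\geq\int_{\R\setminus I}(\rho-\epsilon\chi-a_0)\,u_2^2\,dt-a_1\big\langle u_2,(\sigma^2-\partial_t^2)^{-1}u_2\big\rangle.
\end{equation*}
Here $\rho-\epsilon\chi-a_0\geq(1-a_0)/2$. By the Birman--Schwinger principle, the right hand side has as many negative directions as the operator
\begin{equation*}
-\partial_t^2+\sigma^2-Y,\qquad Y=\frac{a_1\,1_{\R\setminus I}}{\rho-\epsilon\chi-a_0}.
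\end{equation*}
We have $0\leq Y\leq C$. By the choice of $a_1$,
\begin{equation*}
|Y-\sigma^2-\beta^2|\leq C\big(|\rho-1|+\chi\big)\qquad\text{outside }I.
\end{equation*}
By \eqref{rho}, $Y\leq\sigma^2$ outside $J=(\tau-B,B)$ for a large constant $B$, and $\|Y-\sigma^2-\beta^2\|_{L^1(J)}\leq C$. Neumann bracketing and \eqref{prufer} give $\mathcal N(R)\leq-\beta\tau/\pi+C$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Fix $1\leq N<\Ncr$ and $n\geq0$.

\subsection{A fixed point for the regularized problem}

\begin{proposition}\label{prop:fixed}
There is $r_n>0$ such that, for every $0<\delta<r_n$, there is a $\delta$-solution with $R(0)\geq r_n$ and $\lambda_n(R)=1$.
\end{proposition}

\begin{proof}
Let $0<\delta\leq1$. With $C_0$ as in \eqref{elem}, choose $\mu_*$ and $M$ such that
\begin{equation*}
C_0\mu_*^{1-\gamma}<\mu_*,\qquad1+C_0M^\gamma\leq\delta M.
\end{equation*}
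Let $\mathcal C$ be the set of continuous functions $c$ on $[0,\infty)$ with
\begin{equation*}
\frac x{\sqrt{x^2+\mu_*^2+1}}\leq c(x)\leq\min(1,Mx).
\end{equation*}
It is nonempty, convex, and closed in the uniform norm. For $c\in\mathcal C$ set
\begin{equation*}
\Sigma_c=x+K^-c,\qquad R_c=\Sigma_c/c.
\end{equation*}
We have $x\leq\Sigma_c\leq\delta Mx$. So $R_c$ is admissible, and $R_c\asymp1+x$ with constants that depend on $\delta$ but not on $c$. Let $\lambda(c)=\lambda_n(R_c)$. Let $\phi_c$ be the corresponding eigenfunction, normalized so that $\Phi_c=R_c\phi_c$ has uniform norm one. By Proposition \ref{prop:osc} it is determined up to sign, and
\begin{equation}\label{eig}
N\Phi_c=K^-\phi_c+\lambda(c)^{-1}H\phi_c.
\end{equation}

By the min-max principle and \eqref{schur}, $\lambda(c)$ is bounded below by a positive constant on $\mathcal C$. Also $(1+x)\phi_c$ is uniformly bounded. By \eqref{eig} and \eqref{holder}, the functions $\Phi_c$ are therefore equicontinuous and tend to zero uniformly at infinity.

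Next we check continuity. If $c_j\to c$ in $\mathcal C$, then $\lambda(c_j)\to\lambda(c)$ by Lemma \ref{lem:cont}. We may pass to the limit in \eqref{eig} along any uniformly convergent subsequence of $\Phi_{c_j}$. Lemma \ref{lem:decay} and the simplicity of the eigenvalue show that the limit is $\pm\Phi_c$. Thus $\Phi_c^2$ depends continuously on $c$.

Let $\Pi$ be the nearest point projection of $\R$ onto $[0,\mu_*]$, and define
\begin{equation*}
\mathcal F(c,\mu)=\bigg(\frac{\Sigma_c}{\sqrt{\Sigma_c^2+\mu^2\Phi_c^2+\delta^2}},\ \Pi\big(\mu+\lambda(c)-1\big)\bigg).
\end{equation*}
Since $x\leq\Sigma_c\leq\delta Mx$, this map sends $\mathcal C\times[0,\mu_*]$ into itself. It is continuous, and its image is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem provides a fixed point $(c,\mu)$. Put $s=\mu\phi_c$, $\Phi=\mu\Phi_c$ and $R=R_c$. Then
\begin{equation*}
R=\sqrt{\Sigma_c^2+\Phi^2+\delta^2},\qquad c=\Sigma_c/R,\qquad s=\Phi/R.
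\end{equation*}

If $\lambda(c)>1$, then $\mu=\mu_*$ and $|s|\leq\min(1,\mu_*/x)$. Now \eqref{eig} and \eqref{elem} give $\mu_*\leq\|K^+|s|\|_\infty<\mu_*$, which is absurd. So either $\lambda(c)=1$, or $\lambda(c)<1$ and $\mu=0$. In both cases $(c,s)$ is a $\delta$-solution with $\mathcal N(R)\leq n$. Proposition \ref{prop:count} gives $R(0)\geq r_n$, for some $r_n\in(0,1)$ independent of $\delta$.

Finally, $R(0)^2=\Phi(0)^2+\delta^2$. If $\delta<r_n$, this forces $\mu>0$, and hence $\lambda(c)=1$.
\end{proof}

\subsection{Passage to the limit}

Consider the solutions of Proposition \ref{prop:fixed} as $\delta\to0$. By Proposition \ref{prop:bounds}, $\Phi$ is uniformly bounded and $R\asymp1+x$, with constants that depend on $n$ but not on $\delta$. By \eqref{holder}, a subsequence of $(\Sigma,\Phi)$ converges locally uniformly on $[0,\infty)$. Since $(1+x)s$ is uniformly bounded, dominated convergence and Lemma \ref{lem:decay} show that the limit is a $0$-solution. It satisfies $|\Phi(0)|\geq r_n$, and $\lambda_n(R)=1$ by Lemma \ref{lem:cont}.

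As $Ts=s$ and $s\not\equiv0$, Proposition \ref{prop:osc} shows that $s$ is the $n$-th eigenfunction. Therefore $\Delta_n=x\Phi/\Sigma$ solves \eqref{gap}, has exactly $n$ positive zeros, and changes sign at each of them.

\subsection{Uniqueness for $n=0$}

We use a convexity argument; compare \cite{Rens} at positive temperature. Let $(c,s)$ and $(\tilde c,\tilde s)$ be $0$-solutions with $s,\tilde s>0$. By \eqref{index}, the forms $Q_R$ and $Q_{\tilde R}$ are nonnegative. The functions $e=c-\tilde c$ and $f=s-\tilde s$ belong to $X$. Since $(c,s)$ and $(\tilde c,\tilde s)$ are unit vectors,
\begin{equation*}
(Rc-\tilde R\tilde c)\,e+(Rs-\tilde R\tilde s)\,f=\tfrac12(R+\tilde R)(e^2+f^2).
\end{equation*}
We integrate and use \eqref{system}. Then we apply \eqref{schur} and $Q_R(f)\geq0$, for both $R$ and $\tilde R$:
\begin{equation*}
\begin{split}
\frac12\int(R+\tilde R)(e^2+f^2)\,dx&=\langle e,K^-e\rangle+\frac1N\langle f,K^+f\rangle\\
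&\leq\frac12\int(R+\tilde R)(e^2+f^2)\,dx-\int xe^2\,dx.
\end{split}
\end{equation*}
Thus $c=\tilde c$, and then $s=\tilde s$. This finishes the proof of Theorem \ref{thm1}.
\qed

\section{Appendix A: The symbol}

\noindent{\bf Proof of Lemma \ref{lem:symbol}.} Let $z=\gamma/2+i\xi$ and let $\mathrm B$ be the Beta function. The substitutions $y=e^t$ and $y=e^{-|t|}$ give
\begin{equation*}
\int_\R\big(2\cosh\tfrac t2\big)^{-\gamma}e^{i\xi t}dt=\mathrm B(z,\bar z),\qquad
\int_\R\big(2\sinh\tfrac{|t|}2\big)^{-\gamma}e^{i\xi t}dt=2\operatorname{Re}\mathrm B(z,1-\gamma).
\end{equation*}
By the reflection formula, $\mathrm B(z,1-\gamma)=\mathrm B(z,\bar z)\sin(\pi\bar z)/\sin(\pi\gamma)$. This yields \eqref{symbol}. Moreover,
\begin{equation*}
\Theta(0)>(1-\gamma)\,\mathrm B(\tfrac\gamma2,1-\gamma)>(1-\gamma)\,\mathrm B(1,1-\gamma)=1.
\end{equation*}

The binomial series gives
\begin{equation*}
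k(t)=\sum_{j\geq0}\frac{\Gamma(2j+\gamma)}{\Gamma(\gamma)(2j)!}\,e^{-\sigma_j|t|},\qquad\sigma_j=\sigma+2j.
\end{equation*}
Hence $\Theta(\xi)/N=G(\xi^2)$, where $G(\zeta)=\sum_jb_j/(\zeta+\sigma_j^2)$ with all $b_j>0$. The function $G$ is convex and decreases strictly to zero, while $(\zeta+\sigma^2)G(\zeta)$ is concave and nondecreasing. For $N<\Ncr$ we have $G(\beta^2)=1$. Comparing these two functions with their tangent lines at $\zeta=\beta^2$ gives \eqref{sandwich}, with $a=-G'(\beta^2)$ and $a_0=1-a(\beta^2+\sigma^2)$.
\qed

\end{document}
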